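\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,url}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{hypothesis}[theorem]{Hypothesis}{\bfseries}{\itshape}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hard}{\mathrm{hard}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}

\title{The I/O Cost of a Permutation Has No Simple Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the number of block transfers needed to carry out a \emph{given} permutation of $N$ items in external memory. The worst case was determined by Aggarwal and Vitter in 1988. Vitter asked whether the cost of each individual permutation can be expressed through a simple characteristic, such as its number of inversions.

We answer the question negatively. Call a statistic decomposable if its value on a direct sum is determined by its values on the summands. Inversions, runs, pattern counts and Floyd's entropy are examples. We prove unconditionally that every decomposable statistic with at most one bit per disk block misjudges the cost by a factor $\Omega(\log N/\log\log N)$, for suitable block and memory sizes. Floyd's entropy attains this accuracy, and we determine the factor for all block and memory sizes.

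We then consider arbitrary efficiently computable statistics. Under a non-uniform, subexponential form of the planted constraint satisfaction conjecture of Feldman, Perkins, and Vempala, the cost cannot be approximated within $(\log N)^{1-\epsilon}$ in polynomial time. The polynomial form already excludes every constant factor. The proof builds pseudorandom permutations that can be carried out in $(\log N)^{\epsilon}$ passes over the data.
\end{abstract}

\section{Introduction}

Rearranging an array is a basic task in external memory, and lower bounds for many other problems are derived from it. In the model of Aggarwal and Vitter~\cite{AV88}, $N$ indivisible items are stored on disk in blocks of size $B$, the memory holds $M$ items, and we count the blocks read or written (I/Os). Write $n=N/B$ and $\mu=M/B$. Every permutation takes $\Omega(n)$ I/Os, and the hardest ones take $\Theta(nK)$, where
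\[
K=\min\{B,\ \log_\mu n\}.
\]
The upper bound comes from moving the items one by one or from sorting them, whichever is cheaper.

Much less is known about where a particular permutation lies in this range. Floyd~\cite{Floyd72} gave a lower bound in terms of an entropy that measures how the input blocks are scattered among the output blocks. This bound is tight for matrix transposition~\cite{Floyd72,AV88}, and for all permutations that act on the address bits by an affine map over $\mathbb{F}_2$~\cite{CSW98}. Vitter~\cite{Vit01,Vit08} posed the general problem: determine the I/O cost of every individual permutation as a function of some simple characterization of it, for instance the number of inversions.

\paragraph{Our contributions.}
We show that no such function exists, and we determine how close one can get. The answer is the factor
\[
R=\frac{K}{1+\log_\mu K}.
\]
It is always $O(\log N/\log\log N)$. It has exactly this order when $\log N\le B\le\sqrt N$ and $\mu\le(\log N)^{O(1)}$. We treat two meanings of the word ``simple''.

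First, we consider statistics whose value on a direct sum of permutations is determined by their values on the summands. Floyd's entropy is one of them, and it gives the cost within a factor $O(R)$ (Theorem~\ref{thm:entropy}). We prove that no statistic of this kind does asymptotically better, even if it is $n$ bits long (Theorem~\ref{thm:decomp}). For example, two permutations can contain every pattern of length at most $\frac14\log N/\log\log N$ exactly equally often, while their costs differ by a factor $\Omega(\log N/\log\log N)$. These results are unconditional.

Second, we allow any quantity computable in polynomial time. Here we need a complexity assumption, and we use the hardness of noisy planted constraint satisfaction. Our main result (Theorem~\ref{thm:hard}) is that subexponential hardness rules out approximation within $R/(\log N)^{\epsilon}$, for every $\epsilon>0$ and all $M$ and $B$. Polynomial hardness rules out every constant factor (Theorem~\ref{thm:const}). To our knowledge, no superconstant hardness of approximation was known for this problem.

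\paragraph{Related work.}
The closest results are the tight bounds for special classes mentioned above~\cite{Floyd72,AV88,CSW98}. Our proofs use both lower bound techniques of Aggarwal and Vitter, namely counting and Floyd's potential. Counting also gives worst-case bounds for sparse matrix-vector products~\cite{BBFJV10}. We keep the indivisibility assumption throughout; see~\cite{LLL26} for the savings that coding can bring without it.

Theorem~\ref{thm:decomp} exploits the fact that several copies of one task can be much cheaper than several different tasks. For Boolean circuits this effect is due to Uhlig~\cite{Uhlig74}. The idea that cheap pseudorandom objects make a complexity measure hard to estimate comes from Razborov and Rudich~\cite{RR97} and Kabanets and Cai~\cite{KC00}. Feige~\cite{Feige02} introduced random constraint satisfaction as a source of inapproximability. What is new here is the construction of pseudorandom permutations with small I/O cost.

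\section{The Cost of a Permutation in External Memory}
\label{sec:model}

In this section we fix the model and show that few permutations are cheap. We assume that $N$, $M$, $B$ are powers of two with $4B\le M\le N$, so that $\mu\ge4$ and $K\ge1$. Logarithms are binary unless a base is shown.

\subsection{Schedules}

\begin{definition}[Schedule]
A \emph{read} copies a disk block into memory. A \emph{write} overwrites a disk block with at most $B$ items from memory, in any order. The memory holds at most $M$ items, and items can be discarded from it for free. A \emph{schedule} for a permutation $\pi$ is a sequence of reads and writes that puts the $i$-th item of an input array in position $\pi(i)$ of a separate output array, for all $i$. The minimum length of a schedule is $\cost(\pi)$.
\end{definition}

The schedule may depend on $\pi$ arbitrarily. Let $\Sym(\ell)$ be the set of permutations of $[\ell]$. Clearly $\cost(\pi)\ge2n$ for $\pi\in\Sym(N)$.

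\begin{definition}[Direct Sums and Records]
The \emph{direct sum} $\sigma\oplus\tau$ applies $\sigma$ to a prefix of the array and $\tau$ to the rest. For $\sigma\in\Sym(\ell)$, the permutation $\sigma^{(w)}\in\Sym(\ell w)$ cuts the array into $\ell$ \emph{records} of $w$ consecutive items and rearranges the records by $\sigma$. We write $\cost_b(\sigma)$ for the cost of $\sigma$ with block size $b$ and memory size $4b$.
\end{definition}

A record can be handled as a single item. Hence, if $b$ divides $B$ and $k$ divides $b$,
\begin{equation}\label{eq:records}
\cost(\sigma^{(B/b)})\le\cost_b(\sigma),\qquad \cost_b(\sigma^{(k)})\le\cost_{b/k}(\sigma).
\end{equation}

\begin{fact}\label{fact:basic}
Suppose there are $\ell$ items, the block size is $b$, and the memory holds $\mu\ge4$ blocks. Let $r=\lceil\ell/b\rceil$.
\begin{enumerate}
\item[(i)] Splitting an array into $k$ subsequences, or interleaving $k$ arrays in a prescribed way, costs $O(kr)$.
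\item[(ii)] Cutting an array into $p$ intervals, or concatenating $p$ intervals in any order, costs $O(r+p)$.
\item[(iii)] Every permutation costs at most $2\ell$, and also $O(r(1+\log_\mu r))$.
\end{enumerate}
\end{fact}

Part (i) takes $k$ scans. For (ii), read each interval and append it to an output buffer. For (iii), use one read per item, or use mergesort~\cite{AV88}.

\subsection{Counting Cheap Permutations}

In any schedule, the final copy of an item descends from its input copy through a chain of copies. Call a copy in this chain \emph{live} until its successor is created. Each item then has exactly one live copy at all times. An I/O moves at most $B$ live copies from one \emph{place} (a block or the memory) to another.

The next lemma adapts the counting argument of~\cite{AV88} to records. A schedule is allowed to take records apart.

\begin{lemma}\label{lem:count}
Let $n$ be sufficiently large, let $b\le K$ be a power of two, and put $w=B/b$ and $\ell=nb$. At most $n^{\ell/2}$ permutations $\sigma\in\Sym(\ell)$ satisfy $\cost(\sigma^{(w)})\le\ell/20$.
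\end{lemma}
\begin{proof}
Let $T=\lfloor\ell/20\rfloor$. We may assume $T\ge2n$, as otherwise there is no such $\sigma$. Take a schedule for $\sigma^{(w)}$, pad it to length $T$, and rename the scratch blocks so that all addresses lie in $[2T]$.

For $j\in[w]$, let \emph{layer} $j$ consist of the $j$-th item of every record. Consider an I/O whose source holds $y_j$ live copies from layer $j$, of which $x_j$ are moved. Since $\sum x_j\le B$ and $\sum y_j\le M$,
\[
\prod_j\binom{y_j}{x_j}\le\binom MB\le(e\mu)^B.
\]
Describe the move of layer $j$ by $x_j$ in unary, followed by $\lceil\log\binom{y_j}{x_j}\rceil$ bits for the subset. Over all layers this takes at most $B+2w+B\log(e\mu)$ bits. So for some layer, the moves in the whole schedule take at most $T(b+2+b\log(e\mu))$ bits. Adding the direction and address of each I/O gives at most $T(\log T+5b\log\mu)$ bits.

From this self-delimiting description one can replay the moves of the layer, without knowing $j$, and find the output block of every record. At most $(b!)^n\le b^\ell$ permutations agree with this information. We have $\mu^b\le n$, $b\le\log n$ and $T\le n^2$. The number of permutations is therefore at most
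\[
b^\ell\,(T\mu^{5b})^T\le(\log n)^\ell\, n^{7\ell/20}\le n^{\ell/2}.
\]
\qed
\end{proof}

\section{Accuracy of Decomposable Statistics}
\label{sec:decomp}

\begin{definition}[Entropy Bound]
The \emph{fragment} $(i,j)$ of $\pi$ is the set of items that go from input block $i$ to output block $j$. Let $n_{ij}$ be its size. Summing over the nonempty fragments, define
\[
\Phi(\pi)=\frac1B\sum_{i,j}n_{ij}\Bigl(1+\log_\mu\frac{B}{n_{ij}}\Bigr).
\]
\end{definition}

\begin{definition}[Decomposable Statistic]
A \emph{statistic} is a function $f$, with arbitrary values, on the permutations whose length is a multiple of $B$. It is \emph{decomposable} if $f(\sigma\oplus\tau)$ is determined by $f(\sigma)$, $f(\tau)$ and the two lengths. It \emph{has $s$ bits} if it takes at most $2^s$ values on $\Sym(\ell)$, for each $\ell\le N$.
\end{definition}

The numbers of inversions, runs and cycles, the total displacement, and the lengths of the longest increasing and decreasing subsequences are decomposable and have $O(\log N)$ bits. The same holds for $\Phi$ if each $B/n_{ij}$ is rounded to a power of two, which changes $\Phi$ by at most a constant factor. The vector of occurrence counts of all patterns of length at most $d$ is decomposable and has $O(d\cdot d!\log N)$ bits. A tuple of decomposable statistics is again decomposable.

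\begin{theorem}\label{thm:entropy}
Every $\pi\in\Sym(N)$ has $\cost(\pi)\ge\Phi(\pi)/3$. A schedule of length $O(R\,\Phi(\pi))$ can be found in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:decomp}
For every decomposable statistic $f$ with $n$ bits there are $\pi,\pi'\in\Sym(N)$ with $f(\pi)=f(\pi')$ and $\cost(\pi')=\Omega(R)\cdot\cost(\pi)$.
\end{theorem}

Thus no function of $f$ estimates the cost within a factor $o(R)$.

\paragraph{Proof of Theorem~\ref{thm:entropy}:}
The lower bound is the potential argument of~\cite{Floyd72,AV88}, which we recall in the appendix.

For the upper bound, call a fragment \emph{large} if $n_{ij}\ge B/K$. Suppose $s$ items lie outside the large fragments. Extract them in one scan and sort them by destination. If $s>0$ then $K<B$, so $K=\log_\mu n$, and this costs $O(n+sK/B)$. Now assemble the output blocks in order. Use one read for each large fragment and take the other items from the sorted array. The total cost is
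\[
O\Bigl(\frac1B\sum_{i,j}n_{ij}\min\{B/n_{ij},\,K\}\Bigr).
\]
As $\mu\ge4$, the function $x/(1+\log_\mu x)$ increases for $x\ge1$. Hence $\min\{x,K\}\le R(1+\log_\mu x)$ for all $x\ge1$, and the cost is $O(R\,\Phi(\pi))$. \qed

\paragraph{Proof of Theorem~\ref{thm:decomp}:}
If $n$ is bounded then so is $R$, and we take $\pi=\pi'$. Otherwise let $b$ be the largest power of two not exceeding $K$, and let $w=B/b$. Then $b$ divides $n$, and for $\sigma\in\Sym(n)$ the permutation $\sigma^{(w)}$ acts on exactly $n/b$ blocks.

By the pigeonhole principle, $f(\sigma^{(w)})$ is constant on a set $U\subseteq\Sym(n)$ with $|U|\ge n!/2^n\ge(n/2e)^n$. By decomposability, $f$ takes a single value on all the permutations
\[
(\sigma_1\oplus\dots\oplus\sigma_b)^{(w)},\qquad \sigma_1,\dots,\sigma_b\in U.
\]
There are $|U|^b>n^{nb/2}$ of them. By Lemma~\ref{lem:count}, one of them, $\pi'$, costs more than $nb/20$.

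Let $\pi$ be one with $\sigma_1=\dots=\sigma_b=\sigma$. View the records as a $b\times n$ matrix stored by rows, so that $\pi$ permutes its columns. The matrix consists of $n/b$ squares of side $b$, each occupying $b$ blocks. Transpose each square, at cost $O(b(1+\log_\mu b))$ by Fact~\ref{fact:basic}(iii). Each column now fills one block. Permute these $n$ blocks by $\sigma$ and transpose back. Thus $\cost(\pi)=O(n(1+\log_\mu b))$. Since $K/2<b\le K$, the ratio of the two costs is $\Omega(R)$. \qed

\paragraph{Remark.}
The entropy bound is tight on every class that avoids a fixed pattern. If $\pi$ avoids a permutation pattern, so does the $n\times n$ binary matrix of its nonempty fragments. That matrix has $O(n)$ ones by the forbidden-submatrix theorem of Marcus and Tardos~\cite{MT04}, and one read per fragment gives $\cost(\pi)=O(n)$.

\section{Planted Constraints and Indistinguishability}
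\label{sec:csp}

\begin{definition}[Indistinguishability]
The \emph{advantage} of a Boolean circuit on two distributions is the absolute difference of its acceptance probabilities. The distributions are \emph{$(z,\theta)$-indistinguishable} if no circuit of size at most $z$ has advantage more than $\theta$. Every circuit has size at least one.
\end{definition}

\begin{definition}[Planted Instance]
Let $Q$ be a distribution on $\{0,1\}^k$. A \emph{planted instance} on $m$ variables has a uniformly random secret $s\in\{0,1\}^m$ and $\lceil m^{1.4}\rceil$ clauses, drawn independently given $s$. A clause lists $k$ distinct uniformly random variables $v_1,\dots,v_k$ and the bits $a_j+s_{v_j} \bmod 2$, where $a$ is drawn from $Q$. In a \emph{null instance} the bits are independent and uniform. Let $\hard_Q(m)$ be the supremum of the integers $z$ for which the two lists of clauses are $(z,1/2)$-indistinguishable.
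\end{definition}

\begin{hypothesis}\label{hyp}
Fix $k$, a constant $\eta\in(0,1)$, and a distribution $Q_0$ on $\{0,1\}^k$ in which every pair of coordinates is uniform. Let $Q$ draw a uniform string with probability $\eta$, and a sample of $Q_0$ otherwise.
\begin{itemize}
\item \emph{Polynomial form:} $\hard_Q(m)=m^{\omega(1)}$.
\item \emph{Subexponential form:} $\hard_Q(m)\ge2^{m^\gamma}$ for some $\gamma=\gamma(Q)>0$ and all large $m$.
\end{itemize}
\end{hypothesis}

Feldman, Perkins, and Vempala~\cite{FPV18} conjecture that polynomial-time algorithms need $\tilde\Omega(m^{3/2})$ clauses for every such $Q$, and they prove corresponding bounds for statistical algorithms. The polynomial form is the circuit version of this statement, at a lower density. The subexponential form is stronger. It is consistent with the sum-of-squares lower bounds of~\cite{KMOW17} and with the algorithms of~\cite{BHLM25}, which take time $2^{m^{\Omega(1)}}$ at this density.

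\subsection{Pseudorandom Keys}

We need only one distribution for each $k=2^h$ with $h\ge2$. Let $Q_0$ be uniform on the $2k$ truth tables of affine functions $\mathbb{F}_2^h\to\mathbb{F}_2$, and let $\eta=2^{-k}$. Then $Q_0$ is pairwise uniform, and the resulting $Q$ is concentrated on few strings:
\begin{equation}\label{eq:sqrt}
\sum_{a\in\{0,1\}^k}\sqrt{Q(a)}\le\sqrt{2k}+1\le k.
\end{equation}
From now on $k$ is a constant, and ``large'' means large in terms of $k$. For a large integer $\ell$ put
\[
\delta=\frac1{5h},\quad q=\lfloor\ell/k\rfloor,\quad t=\lfloor\delta\log\ell\rfloor,\quad m=\lceil\ell^{0.8}\rceil,\quad H(\ell)=\hard_Q(km).
\]
Note that $k^t\le\ell^{0.2}$ and $\ell^\delta/2<2^t\le\ell^{0.1}$.

\begin{definition}[Planted Keys]\label{def:keys}
Make the following choices independently.
\begin{itemize}
\item For each $e\in[q]$, choose a \emph{codeword} $A_e$, a $t\times k$ binary matrix whose rows are independent samples of $Q$. Its columns $a_{e1},\dots,a_{ek}\in\mathbb{F}_2^t$ are called \emph{colors}.
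\item For each $e\in[q]$ and $j\in[k]$, choose a uniform $v_{ej}\in[m]$.
\item For each $j\in[k]$, choose a uniform function $s_j:[m]\to\mathbb{F}_2^t$.
\end{itemize}
The \emph{key} of $(e,j)$ is the pair $\bigl(v_{ej},\,a_{ej}+s_j(v_{ej})\bigr)$.
\end{definition}

\begin{lemma}\label{lem:keys}
For large $\ell$, the list of the $kq$ planted keys is $(H(\ell)/\ell^{O(1)},\ \ell^{-1/25})$-indistinguishable from a list of independent uniform elements of $[m]\times\mathbb{F}_2^t$.
\end{lemma}

The proof combines a hybrid argument with rerandomization of the secret, and is given in the appendix.

\subsection{Reducing the Advantage}

We will use Lemma~\ref{lem:keys} on nearly $N$ subarrays, some of polylogarithmic length, so we cannot simply add up the advantages. The next lemma trades advantage for a small change of the distribution. It is a variant of the hard-core lemmas of Impagliazzo~\cite{Imp95} and of Maurer and Tessaro~\cite{MT10}, and the appendix proves it by the usual minimax argument. The new distribution need not be efficiently samplable.

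\begin{lemma}\label{lem:boost}
Let $P$ and $U$ be $(z,\theta)$-indistinguishable distributions on $X\subseteq\{0,1\}^d$, and let $0<\theta,\zeta<1$. There is a distribution $P'$ on $X$, at total variation distance at most $\theta$ from $P$, such that $P'$ and $U$ are $(\Omega(z\zeta^2/d),\zeta)$-indistinguishable.
\end{lemma}

\section{Hardness of Approximating the Cost}
\label{sec:hard}

An algorithm \emph{approximates the cost within} a factor $r$ if it outputs a number between $\cost(\pi)$ and $r\cdot\cost(\pi)$ for every $\pi\in\Sym(N)$. It need not produce a schedule. We prove the following theorems for polynomial-size circuits, so they also cover randomized algorithms.

\begin{theorem}\label{thm:hard}
Assume the subexponential form of Hypothesis~\ref{hyp}. Let $\epsilon>0$, and let $M$ and $B$ be any admissible functions of $N$. No polynomial-time algorithm approximates the cost within $R/(\log N)^\epsilon$.
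\end{theorem}

\begin{theorem}\label{thm:const}
Assume the polynomial form of Hypothesis~\ref{hyp}. Let $M=4B$ and $\log N\le B\le\sqrt N$. No polynomial-time algorithm approximates the cost within a constant factor.
\end{theorem}

For the parameters of Theorem~\ref{thm:const}, Theorem~\ref{thm:hard} excludes the factor $(\log N)^{1-\epsilon}$ for every $\epsilon>0$.

Both proofs rest on the following idea. Sorting an array by planted keys gives a permutation that looks uniform. A schedule, however, may know the secret, and can first distribute the items by their hidden colors. Few codewords occur, so this can be done while $k$ items travel together as one record. What remains is to permute each color class. We obtain one subproblem with fewer records per block and several subproblems on shorter arrays, and we recurse on all of them.

\subsection{Sorting by Planted Keys}

\begin{definition}[Frame]
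Let $p=k2^t$. A \emph{frame} consists of nonnegative integers $\ell_1,\dots,\ell_p$ with sum $kq$, and two permutations $\rho,\tau\in\Sym(\ell)$. \emph{Filling} it with $\alpha\in\Sym(q)$ and $\beta_i\in\Sym(\ell_i)$ gives the permutation
\[
\sigma=\tau\circ(\beta_1\oplus\dots\oplus\beta_p\oplus\id)\circ\rho\circ(\alpha^{(k)}\oplus\id),
\]
where $\id$ acts on the last $\ell-kq$ positions. The frame is \emph{good} if $\ell^{1/2}\le\ell_i\le\ell^{1-\delta}$ for all $i$, and if every filling satisfies
\begin{equation}\label{eq:good}
\cost_b(\sigma)\le\cost_{b/k}(\alpha)+\sum_i\cost_b(\beta_i)+c_0k\ell/b
\end{equation}
for every multiple $b$ of $k$ with $b\le\ell^{0.1}$. Here $c_0$ is a suitable absolute constant.
\end{definition}

\begin{lemma}\label{lem:frame}
For large $\ell$ there is a random frame with the following properties.
\begin{enumerate}
\item[(i)] Filling it with independent uniform permutations gives a permutation that is $(H(\ell)/\ell^{O(1)},\ \ell^{-1/25})$-indistinguishable from uniform.
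\item[(ii)] It is good with probability at least $1-\ell^{-1/25}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the first $kq$ items into $q$ groups of $k$ consecutive items. Give the $j$-th item of group $e$ the planted key of $(e,j)$. Give the fewer than $k$ leftover items independent uniform keys. Every item also gets an independent uniform tie-breaker $u\in[0,1]$. Let $\sigma$ sort the items by key, and then by $u$.

If all keys were independent and uniform, $\sigma$ would be uniform. Once the leftover keys and the order of the tie-breakers are fixed, $\sigma$ is computed from the planted keys by a circuit of size $\ell^{O(1)}$. So by Lemma~\ref{lem:keys}, $\sigma$ has the indistinguishability stated in (i). To express $\sigma$ as a filled frame, we carry it out in four steps. The first three do not move the leftover items.
\begin{enumerate}
\item Sort the groups by their codewords $A_e$, with fresh independent tie-breakers. This defines $\alpha$.
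\item Sort the items stably by their \emph{class} $(j,a_{ej})$. This defines $\rho$. Let $\ell_1,\dots,\ell_p$ be the sizes of the classes.
\item Sort each class by the pairs $(v_{ej},u)$ of its items. This defines $\beta_1,\dots,\beta_p$.
\item Move all items to their final positions. This defines $\tau$.
\end{enumerate}

For independent, identically distributed, almost surely distinct values, the sorting permutation is uniform and independent of the sorted list. Hence $\alpha$ is uniform and independent of the sorted list of codewords. That list determines $\rho$ and the $\ell_i$.

Steps 1 and 2 do not look at the pairs $(v_{ej},u)$. Read in the order reached after Step 2, these pairs are therefore still independent and identically distributed, and independent of $\alpha$ and the codewords. So, given the sorted list of codewords and the sorted lists of pairs in all classes, $\alpha,\beta_1,\dots,\beta_p$ are independent and uniform. These lists, the functions $s_j$, and the data of the leftover items determine the key and tie-breaker at every position after Step 3. Thus they determine $\tau$. It follows that $\alpha,\beta_1,\dots,\beta_p$ are independent and uniform given the frame, which proves (i).

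For (ii), each $\ell_i$ is binomial with mean $q/2^t$, because the coordinates of $Q$ are uniform. By the Chernoff bound, all $\ell_i$ are within a factor $2$ of this mean, except with probability $o(1/\ell)$. In that case $\ell^{1/2}\le\ell_i\le4\ell^{1-\delta}/k\le\ell^{1-\delta}$.

By \eqref{eq:sqrt}, the expected number of distinct codewords is at most
\[
\sum_A\min\{1,\,q\Pr[A_1=A]\}\le\sqrt q\,\Bigl(\sum_a\sqrt{Q(a)}\Bigr)^t\le\sqrt\ell\;k^t\le\ell^{0.7}.
\]
So there are at most $\ell^{0.9}$ of them, except with probability $\ell^{-0.2}$. Assume this, and let \emph{stream} $j$ consist of the $j$-th items of all groups.

To perform $\rho$, split the array into the $k$ streams and the leftover items. Each stream consists of at most $\ell^{0.9}$ intervals with a constant codeword, and hence a constant color. Rearrange these intervals and concatenate the streams.

To perform $\tau$, observe that after Step 3 the items of stream $j$ with given color $a$ and given $v$ form an interval sorted by $u$. They are exactly the items of this stream with key $(v,a+s_j(v))$. So each stream is sorted by rearranging at most $2^tm\le2\ell^{0.9}$ intervals. Then sort the leftover items and interleave the $k+1$ sequences.

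By Fact~\ref{fact:basic}, $\rho$ and $\tau$ cost $O(k(\ell/b+\ell^{0.9}))=O(k\ell/b)$. Cutting out the summands of the two direct sums and concatenating them again costs $O(\ell/b+p)=O(k\ell/b)$. Together with \eqref{eq:records} this gives \eqref{eq:good}. \qed
\end{proof}

\subsection{Pseudorandom Permutations with Few Passes}

\begin{definition}[Cheap Pair]
Fix $N$. A pair $(\ell,b)$ is \emph{$(F,z)$-cheap} if some random $\sigma\in\Sym(\ell)$ is $(z,N^{-2})$-indistinguishable from uniform and satisfies $\E\,\cost_b(\sigma)\le F\ell/b$.
\end{definition}

Thus $F$ measures the cost in passes over the data. The uniform distribution and Fact~\ref{fact:basic}(iii) give the base cases.

\begin{fact}\label{fact:base}
For every $z$, the pair $(\ell,b)$ is $(2b,z)$-cheap. If $\ell\ge\max\{b,2\}$, it is also $(O(\log\ell),z)$-cheap.
\end{fact}

\begin{lemma}\label{lem:step}
There are an absolute constant $c_1$ and a constant $\kappa=\kappa(k)$ such that the following holds for large $N$. Let $b\le\log N$ be a multiple of $k$, let $(\log N)^{30}\le\ell\le N$, and let $z\le H(\ell)$. Suppose that
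\begin{itemize}
\item $(\lfloor\ell/k\rfloor,\,b/k)$ is $(F_1,z)$-cheap, and
\item $(\ell',b)$ is $(F_2,z)$-cheap whenever $\ell^{1/2}\le\ell'\le\ell^{1-\delta}$.
\end{itemize}
Then $(\ell,b)$ is $(F_1+F_2+c_1k,\ z/N^\kappa)$-cheap.
\end{lemma}
\begin{proof}
Draw the frame of Lemma~\ref{lem:frame}. If it is good, fill it with independent samples of the distributions given by the two assumptions. Otherwise fill it with independent uniform permutations. Call the resulting distribution $P$.

We have $b\le\ell^{0.1}$ and $\ell^{-1/25}\le(\log N)^{-1.2}\le1/(2b)$. By \eqref{eq:good} and Fact~\ref{fact:basic}(iii), the expected cost under $P$ is at most
\[
F_1\frac{q}{b/k}+F_2\frac\ell b+c_0k\frac\ell b+2\ell\cdot\ell^{-1/25}\le(F_1+F_2+c_0k+1)\frac\ell b.
\]

Fix a good frame, and replace its $p+1\le N$ fillings by uniform ones, one at a time. With the other fillings fixed, $\sigma$ is computed from the replaced one by a circuit of size $N^{O(1)}$. So each replacement changes the acceptance probability of a circuit of size $z/N^{O(1)}$ by at most $N^{-2}$. Now average over frames and apply Lemma~\ref{lem:frame}(i). This shows that $P$ is $(z/N^{O(1)},\theta)$-indistinguishable from uniform, where $\theta=1/N+\ell^{-1/25}\le1/b$.

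Apply Lemma~\ref{lem:boost} with $X=\Sym(\ell)$, $d\le N^2$ and $\zeta=N^{-2}$. We obtain a distribution that is $(z/N^\kappa,N^{-2})$-indistinguishable from uniform. Its expected cost exceeds that of $P$ by at most $2\ell\theta\le2\ell/b$. \qed
\end{proof}

\begin{lemma}\label{lem:gap}
Let $n$ be large, let $b\le K$ be a power of two, and suppose $(nb,b)$ is $(F,N^{\omega(1)})$-cheap. Then no polynomial-size circuit approximates the cost within $b/(40F)$.
\end{lemma}
\begin{proof}
Let $\ell=nb$ and $w=B/b$. Given $\sigma\in\Sym(\ell)$, run such a circuit on $\sigma^{(w)}$ and accept if the output is at most $\ell/20$. By Lemma~\ref{lem:count}, a uniform $\sigma$ is accepted with probability at most $n^{\ell/2}/\ell!=o(1)$.

For the cheap distribution, \eqref{eq:records} and Markov's inequality give $\cost(\sigma^{(w)})\le2Fn$ with probability at least $1/2$. In that case $\sigma$ is accepted. The advantage is $1/2-o(1)$, a contradiction. \qed
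\end{proof}

\paragraph{Proof of Theorem~\ref{thm:hard}:}
We may assume $K\ge(\log N)^\epsilon$, since otherwise the factor is less than $1$. Choose $h\ge2$ with $(9+2\log h)/h\le\epsilon/2$, and let $k=2^h$. Put
\[
\Lambda=\log\log N,\qquad z_0=2^{(\log N)^2},\qquad \ell_0=(\log N)^\lambda.
\]
By the hypothesis, the constant $\lambda\ge30$ can be chosen so that $H(\ell)\ge z_0$ for all $\ell\ge\ell_0$. Let $F_0$ be a sufficiently large constant multiple of $\Lambda$. In particular, $F_0\ge c_1k$.

We claim the following for all integers $i,j\ge0$. If $k^i\le\log N$, $\ell_0^{1/2}\le\ell\le N$, and $(1-\delta)^j\log\ell\le\log\ell_0$, then
\[
(\ell,k^i)\ \text{ is }\ \Bigl(\bigl(2\tbinom{i+j}{i}-1\bigr)F_0,\ \ z_0/N^{\kappa(i+j)}\Bigr)\text{-cheap}.
\]
We use induction on $i+j$. If $i=0$ or $\ell\le\ell_0$, the claim follows from Fact~\ref{fact:base}. This includes the case $j=0$. Otherwise, the claim for $(i-1,j)$ applies to $\lfloor\ell/k\rfloor$, and the claim for $(i,j-1)$ applies to every $\ell'$ between $\ell^{1/2}$ and $\ell^{1-\delta}$. Lemma~\ref{lem:step} and Pascal's identity complete the induction.

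Let $b=k^i$ be the largest power of $k$ not exceeding $K$, and let $\ell=nb\le N$. Since $n\ge4^K$, we have $\ell\ge\ell_0$ for large $N$. Take $j=\lceil5h\Lambda\rceil$, so that $(1-\delta)^j\log\ell\le e^{-\Lambda}\log N\le1$. We have $i\le\Lambda/h$ and $i+j\le6h\Lambda$. The binomial theorem gives
\[
\binom{i+j}{i}\le(1+h^{-2})^{i+j}\,h^{2i}\le e^{6\Lambda/h}\,2^{2\Lambda(\log h)/h}\le(\log N)^{\epsilon/2}.
\]
Hence $(nb,b)$ is $(F,z)$-cheap with $F=O(\Lambda(\log N)^{\epsilon/2})$ and $z=z_0/N^{O(\Lambda)}=N^{\omega(1)}$. Finally, $b>K/k\ge R/k$, so $b/(40F)\ge R/(\log N)^\epsilon$ for large $N$. Lemma~\ref{lem:gap} gives the theorem. \qed

\paragraph{Proof of Theorem~\ref{thm:const}:}
Let $b$ be the largest power of two not exceeding $K$. Then $\frac18\log N\le b\le\log N$. Fix $k=2^h$, which divides $b$ for large $N$, and let $\ell_0=N^{1/k}$. By the hypothesis, $H(\ell)=N^{\omega(1)}$ uniformly for $\ell_0\le\ell\le N$.

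Apply Lemma~\ref{lem:step} recursively, this time always with $F_1=2b/k$ from Fact~\ref{fact:base}. Stop when the length is at most $\ell_0$, and use the second bound of Fact~\ref{fact:base} there. The depth is at most $5h^2$, because $(1-\delta)^{5h^2}\le1/k$. So $(nb,b)$ is $(F,N^{\omega(1)})$-cheap with
\[
F=5h^2\,(2b/k+c_1k)+O((\log N)/k)=O(h^2/k)\cdot b
\]
for large $N$, with absolute implied constants. By Lemma~\ref{lem:gap}, the cost cannot be approximated within $\Omega(k/h^2)$. This exceeds any given constant when $h$ is large. \qed

\paragraph{Remark.}
Unlike Theorem~\ref{thm:decomp}, Theorem~\ref{thm:hard} is conditional, and it leaves a gap of $(\log N)^\epsilon$ to the upper bound of Theorem~\ref{thm:entropy}. We do not know whether this gap can be closed, or whether superconstant hardness follows from $\mathsf{P}\ne\mathsf{NP}$.

\begin{thebibliography}{10}

\bibitem{AV88}
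A.~Aggarwal and J.~S. Vitter.
The input/output complexity of sorting and related problems.
\emph{Commun. ACM}, 31(9):1116--1127, 1988.

\bibitem{BHLM25}
A.~Basu, J.-T. Hsieh, A.~D. Lin, and P.~Manohar.
Solving random planted CSPs below the $n^{k/2}$ threshold.
arXiv:2507.10833, 2025.

\bibitem{BBFJV10}
M.~A. Bender, G.~S. Brodal, R.~Fagerberg, R.~Jacob, and E.~Vicari.
Optimal sparse matrix dense vector multiplication in the I/O-model.
\emph{Theory Comput. Syst.}, 47(4), 2010.

\bibitem{CSW98}
T.~H. Cormen, T.~Sundquist, and L.~F. Wisniewski.
Asymptotically tight bounds for performing BMMC permutations on parallel disk systems.
\emph{SIAM J. Comput.}, 28(1):105--136, 1998.

\bibitem{Feige02}
U.~Feige.
Relations between average case complexity and approximation complexity.
In \emph{STOC}, 2002.

\bibitem{FPV18}
V.~Feldman, W.~Perkins, and S.~Vempala.
On the complexity of random satisfiability problems with planted solutions.
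\emph{SIAM J. Comput.}, 47(4), 2018. arXiv:1311.4821.

\bibitem{Floyd72}
R.~W. Floyd.
Permuting information in idealized two-level storage.
In \emph{Complexity of Computer Computations}, pages 105--109. Plenum, 1972.

\bibitem{Imp95}
R.~Impagliazzo.
Hard-core distributions for somewhat hard problems.
In \emph{FOCS}, 1995.

\bibitem{KC00}
V.~Kabanets and J.-Y. Cai.
Circuit minimization problem.
In \emph{STOC}, 2000.

\bibitem{KMOW17}
P.~K. Kothari, R.~Mori, R.~O'Donnell, and D.~Witmer.
Sum of squares lower bounds for refuting any CSP.
In \emph{STOC}, 2017. arXiv:1701.04521.

\bibitem{LLL26}
B.~Li, Z.~Li, and S.~Liu.
Undirected multiple-unicast network coding and faster external-memory integer sorting.
arXiv:2610.20079, 2026.

\bibitem{MT04}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A}, 107(1):153--160, 2004.

\bibitem{MT10}
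U.~Maurer and S.~Tessaro.
A hardcore lemma for computational indistinguishability: security amplification for arbitrarily weak PRGs with optimal stretch.
In \emph{TCC}, 2010.

\bibitem{RR97}
A.~A. Razborov and S.~Rudich.
Natural proofs.
\emph{J. Comput. Syst. Sci.}, 55(1):24--35, 1997.

\bibitem{Uhlig74}
D.~Uhlig.
On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements.
\emph{Math. Notes}, 15, 1974.

\bibitem{Vit01}
J.~S. Vitter.
External memory algorithms and data structures: dealing with massive data.
\emph{ACM Comput. Surv.}, 33(2):209--271, 2001.

\bibitem{Vit08}
J.~S. Vitter.
Algorithms and data structures for external memory.
\emph{Found. Trends Theor. Comput. Sci.}, 2(4), 2008.

\end{thebibliography}

\newpage
\appendix

\section{Proof Omitted from Section~\ref{sec:decomp}}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:entropy}}

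Let $g(x)=x\log x$, with $g(0)=0$. For each place and each output block $j$, count the live copies at that place that are destined for block $j$. Let $\Psi$ be the sum of $g$ over all these counts. Initially $\Psi=\sum g(n_{ij})$, and at the end $\Psi=N\log B$.

Since $g$ is superadditive, splitting off some of the live copies at a place cannot increase $\Psi$. A write only does this, because the overwritten block holds no live copy. A read splits off $x\le B$ live copies and joins them to $y\le M-x$ live copies in memory. Let $x_j$ and $y_j$ count those destined for block $j$. By concavity of the binary entropy function, $\Psi$ increases by at most
\begin{align*}
\sum_j\bigl(g(x_j+y_j)-g(x_j)-g(y_j)\bigr)&\le g(x+y)-g(x)-g(y)\\
&\le x\log(eM/x)\le B\log(e\mu)\le2B\log\mu.
\end{align*}
The total increase is $\sum n_{ij}\log(B/n_{ij})=(\Phi(\pi)-n)B\log\mu$. So $\cost(\pi)\ge(\Phi(\pi)-n)/2$. Together with $\cost(\pi)\ge2n$, this gives $\Phi(\pi)\le3\,\cost(\pi)$. \qed

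\section{Proofs Omitted from Section~\ref{sec:csp}}

\subsection{Proof of Lemma~\ref{lem:keys}}

Suppose a circuit of size $z$ has advantage more than $\ell^{-1/25}$. We construct a circuit of size $z\ell^{O(1)}$ with advantage more than $1/2$ on planted and null instances with $km$ variables. This implies $z\ell^{O(1)}>H(\ell)$, as required. The construction makes random choices, which are fixed by averaging at the end.

For $0\le i\le t$, consider the hybrid distribution in which the first $i$ coordinates of the vectors $a_{ej}+s_j(v_{ej})$ are as in Definition~\ref{def:keys}, and the others are independent and uniform. Given the $v_{ej}$, the $t$ coordinates are independent of one another, and each can be generated from the $v_{ej}$ in size $\ell^{O(1)}$. Comparing two consecutive hybrids therefore gives a randomized test $D$ for the version of Definition~\ref{def:keys} with $t=1$. Its advantage is $\theta>\ell^{-1/25}/t\ge\ell^{-1/20}$.

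Now take an instance on $km$ variables. It has at least $\ell^{1.12}$ clauses. Divide the variables into $k$ parts of size $m$, and keep the clauses whose $j$-th variable lies in part $j$ for every $j$. Each clause is kept independently with probability at least $k^{-k}$. So with probability $1-o(1)$ we can form $r=\lceil\ell^{0.11}\rceil$ disjoint batches of $q$ kept clauses. The variables of the kept clauses are independent and uniform in their parts.

For each batch, choose a fresh uniform bit for every variable, and add it to the bit of each occurrence of that variable in the batch. If the instance is planted, this gives the batches independent uniform secrets. They are then independent samples of Definition~\ref{def:keys} with $t=1$. If the instance is null, they are independent lists of uniform keys.

Run $D$ on each batch with independent randomness. Compare the fraction of acceptances with the midpoint of the two acceptance probabilities of $D$. By Chebyshev's inequality, this errs with probability at most $1/(r\theta^2)=o(1)$. The advantage is $1-o(1)$ and the size is $z\ell^{O(1)}$. \qed

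\subsection{Proof of Lemma~\ref{lem:boost}}

Let $\mathcal P$ be the compact convex set of distributions on $X$ within total variation distance $\theta$ of $P$. Let $z'=cz\zeta^2/d$, where $c>0$ is a small absolute constant. Suppose the lemma fails. Then for each $P'\in\mathcal P$ there is a function $D$, computed up to negation by a circuit of size at most $z'$, with $\E_{P'}D-\E_UD>\zeta$. By the minimax theorem, a single convex combination $\bar D$ of such functions satisfies $\E_{P'}\bar D-\E_U\bar D\ge\zeta$ for all $P'\in\mathcal P$.

By Hoeffding's inequality and a union bound over $X$, some average $G$ of $O(d/\zeta^2)$ of these functions is within $\zeta/3$ of $\bar D$ everywhere on $X$. Hence
\begin{equation}\label{eq:minimax}
\E_{P'}G>\E_UG\qquad\text{for all }P'\in\mathcal P.
\end{equation}
If $c$ is small enough, then for every real $y$ the test $G>y$ has a circuit of size at most $z$. So $\Pr_P[G>y]-\theta\le\Pr_U[G>y]$.

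Obtain $P'\in\mathcal P$ from $P$ by taking mass $\theta$ from the points with the largest values of $G$ and moving it to a point of $X$ where $G$ is smallest. For $y\ge\min_XG$ we have
\[
\Pr\nolimits_{P'}[G>y]=\max\bigl\{0,\ \Pr\nolimits_P[G>y]-\theta\bigr\}\le\Pr\nolimits_U[G>y].
\]
For smaller $y$, both probabilities equal $1$. Integrating over $y\in[0,1]$ gives $\E_{P'}G\le\E_UG$, which contradicts \eqref{eq:minimax}. \qed

\end{document}
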